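\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tesc}{t_{\rm esc}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\lol}{\lambda_{\rm ol}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Optimal $H$-theorem for feedback-controlled systems:\\ The slowest relaxation under bounded forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An overdamped particle driven by a feedback controller obeys an $H$-theorem and forgets its initial condition. Here we determine exactly how slow this relaxation can be. On a ring, for a given force bound and given measurement times, we prove that the slowest of all feedback-controlled systems is a two-state latch with V-shaped potentials and error-free measurements. This gives the optimal contraction of the total variation distance over any number of cycles, the optimal one-cycle constant in the $H$-theorem, and the optimal exponential decay rate of the $H$-functional. The results hold for any number of controller states and any measurement error. For particles in a convex trap, we find the optimal relaxation rate in every dimension.
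\end{abstract}

\section{Introduction}\label{sec:intro}

A feedback controller reads the state of a system and uses the outcome to select the force that acts next~\cite{Bechhoefer}. At the mesoscopic scale, this mechanism underlies feedback ratchets and information engines~\cite{Cao,Toyabe}. Their performance is usually evaluated in a long-time regime, so one needs to know when that regime is reached. The answer depends on the controller. By pushing the particle back to the region where it was last found, feedback may preserve information on the initial state, as does the refreshing of a memory~\cite{Chiuchiu}.

Ruiz-Pino and Prados~\cite{RP24} showed that the position $X$ and the controller variable $C$ form a Markov process, for a wide class of overdamped systems with imperfect measurements. They also derived an $H$-theorem: the relative entropy of two solutions decreases, both between and at the measurements. This theorem is qualitative. It gives no rate, and the existence of a time-periodic state is argued there on physical grounds. Later work has built the thermodynamic balance on this periodic state~\cite{RP25}, and has tested it experimentally in the underdamped regime~\cite{RBP26}.

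Exponential convergence at \emph{some} rate follows from the classical argument of Doeblin. For diffusions without feedback, reflection coupling gives accurate, and sometimes optimal, rates~\cite{ChenWang,Eberle}. With feedback, however, two copies that meet between measurements may carry different controller values, and then they separate again. Sticky couplings bound the distance between processes with different drifts~\cite{EberleZimmer,Durmus}. For projected Langevin chains with Lipschitz forces, the worst mixing time has recently been found up to a logarithmic factor~\cite{DA26}. The loss of information along chains of memoryless controllers has been bounded under a power constraint~\cite{PW}. To our knowledge, none of these approaches gives the optimal rate for the systems of Ref.~\cite{RP24}.

In this paper, we solve this extremal problem. We fix the size of the ring, a bound on the force and the measurement times, and we identify the system that relaxes most slowly. It turns out to be the model information engine of Ref.~\cite{RP25}, run without errors or load. In a convex trap of any dimension, the same role is played by the harmonic engine considered in that work.

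Our tool is symmetrisation. Comparison principles of this kind go back to Talenti~\cite{Talenti}. They are known for equations with first-order terms~\cite{ATL,HNR,HRR} and in Gaussian space~\cite{Borell}, and sharp density bounds for bounded drifts are also known~\cite{QianZheng}. Our estimate between two measurements belongs to this family, and we prove it in the weighted form that we need. The new step is to find a class of weights that survives the control updates. The estimate can then be iterated over any number of cycles with no loss.

The paper is organised as follows. Section~\ref{sec:latch} introduces the extremal system, and Sec.~\ref{sec:frame} the general framework. The optimal $H$-theorem is stated and proved in Sec.~\ref{sec:H}. Section~\ref{sec:rate} analyses the slowest rate, including closed-form bounds and limiting cases. Sections~\ref{sec:ratchet} and~\ref{sec:trap} deal with the feedback flashing ratchet and with traps, and Sec.~\ref{sec:concl} presents our conclusions. The technical parts of the proofs are given in the Appendices.

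\section{Motivation: the feedback latch}\label{sec:latch}

We take the thermal energy and the friction coefficient equal to unity. The particle moves on the ring $[-L,L]$, and we write $\ell=L/2$. Its position is measured at times $0=t_0<t_1<\cdots$, with $t_k\to\infty$. These delimit intervals $I_k=(t_k,t_{k+1})$ of length $\tau_k$.

Let us try to keep the particle as long as possible in the half of the ring where it starts, with forces of modulus $F>0$. A natural choice is
\begin{equation}\label{eq:latch}
V(x,c)=c\,F|x|,\qquad c_k=\sgn\big(\ell-|x(t_k)|\big).
\end{equation}
Throughout $I_k$, the particle is pulled towards $x=0$ or $x=L$, whichever was closer at $t_k$. We call this system the \emph{latch}.

Consider the coordinate $s=\ell-|x|\in[-\ell,\ell]$. In $I_k$, the variable $c_ks$ evolves as the auxiliary process
\begin{equation}\label{eq:Z}
dZ=F\,dt+\sqrt2\,dW,\qquad\text{with reflecting walls at }\pm\ell,
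\end{equation}
where $W$ is a Wiener process. Its equilibrium distribution is $\pi(s)=Fe^{Fs}/(2\sinh F\ell)$. Its Green function is
\begin{equation}\label{eq:K}
K_t(s|s')=\pi(s)+\frac{e^{F(s-s')/2}}{\ell}\sum_{m\ge1}\frac{e^{-\epsilon_mt}}{\epsilon_m}\,y_m(\ell-s)\,y_m(\ell-s'),
\end{equation}
with $q_m=m\pi/L$, $\epsilon_m=q_m^2+F^2/4$ and $y_m(r)=q_m\cos q_mr-(F/2)\sin q_mr$. We write $S_t$ for the corresponding evolution of measures, and $|g|$ for the mass of a positive measure $g$. Also, $\check g$ is the mirror image of $g$ under $s\to-s$, and $\av{\varphi,g}=\int\varphi\,dg$.

Now start two copies of the latch at $x=0$ and $x=L$. Their distributions are even in $x$, and thus are determined by those of $s$. By mirror symmetry, the difference of the latter at time $t_k$ is $g_k-\check g_k$, where $g_k$ is supported on $[0,\ell]$ and
\begin{equation}\label{eq:A}
g_0=\delta_\ell,\qquad g_{k+1}=A_{\tau_k}g_k,\qquad
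(A_\tau g)(s)\equiv\one_{s>0}\int\big[K_\tau(s|s')-K_\tau(-s|s')\big]\,dg(s').
\end{equation}
We show in Sec.~\ref{sec:steep} that $g_k\ge0$. The total variation distance between the two copies at time $t_n$ is therefore
\begin{equation}\label{eq:eta}
\eta_n\equiv|g_n|.
\end{equation}

One might hope to do better with many controller states, potentials with many wells, or randomised decisions. We prove below that this is impossible.

\section{General framework}\label{sec:frame}

\subsection{Class of systems}

Following Ref.~\cite{RP24}, at time $t_k$ the controller takes a value $c_k$, from a countable set, with probability $\Theta_k(c_k|x(t_k))$. Afterwards,
\begin{equation}\label{eq:Langevin}
dX=f(X,c_k,t)\,dt+\sqrt2\,dW,\qquad t\in I_k.
\end{equation}
The protocols $\Theta_k$ and the force $f$ are arbitrary measurable functions. Our only assumption is
\begin{equation}\label{eq:bound}
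|f(x,c,t)-f_0|\le F
\end{equation}
for some constant $f_0$. By Girsanov's theorem, the process is well defined and its transition probabilities have densities. Passing to the frame $x-f_0t$ keeps us within this class, so we set $f_0=0$ in the proofs.

For two solutions $P(x,c,t)$ and $\tilde P(x,c,t)$, we define
\begin{equation}
H(t)=\sum_c\int dx\,P\ln\frac{P}{\tilde P},\qquad d(t)=\frac12\sum_c\int dx\,|P-\tilde P|.
\end{equation}
Point masses are allowed initially. Both functionals are non-increasing, because $(X,C)$ is Markovian. We denote their values at $t_n^+$ by $H_n$ and $d_n$. Since $P(x,c,t_n^+)=\Theta_n(c|x)P(x,t_n)$, these values equal those of the position marginals. It is thus enough to study the Markov chain $X(t_k)$, through the operators
\begin{equation}
(T_ku)(x)=\mathbb E\big[u(X(t_{k+1}))\,\big|\,X(t_k)=x\big].
\end{equation}

\subsection{Rearrangements and steep measures}\label{sec:steep}

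Let $\mu$ and $\nu$ be the uniform probability measures on the ring and on $[-\ell,\ell]$, respectively. The \emph{rearrangement} $u^\#$ of a bounded function $u$ is the non-decreasing function whose distribution under $\nu$ is that of $u$ under $\mu$. At the endpoints we set $u^\#(\ell)=\sup u$ and $u^\#(-\ell)=\inf u$. Rearrangement preserves inequalities, and $(-u)^\#(s)=-u^\#(-s)$ almost everywhere and at the endpoints.

We call a finite measure on $[-\ell,\ell]$ \emph{steep} if
\begin{equation}\label{eq:steep}
g=h\pi+a\,\delta_\ell,\qquad a\ge0,\quad h\ge0\text{ non-decreasing}.
\end{equation}
Equivalently, $g$ is a mixture of the normalised restrictions of $\pi$ to the intervals $[s,\ell]$, with $s=\ell$ standing for $\delta_\ell$. Hence the steep probability measures form a convex and weakly compact set. The same is true of those supported on $[0,\ell]$.

Steepness is preserved by $S_t$. Indeed, by detailed balance $h$ evolves according to $h(s,t)=\mathbb E_s\,h(Z_t)$, and a one-dimensional diffusion preserves the order of its starting points. The atom is handled as a weak limit. For $t>0$, the density $p(s,t)=\pi(s)h(s,t)$ of $S_tg$ then obeys
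\begin{equation}\label{eq:j}
\partial_tp=\partial_sj,\qquad j\equiv\pi\,\partial_sh\ge0,\qquad j(\pm\ell,t)=0.
\end{equation}
Steepness is also preserved by $A_\tau$. Since $\pi(-s)=e^{-2Fs}\pi(s)$,
\begin{equation}\label{eq:fold}
(A_\tau g)(s)=\pi(s)\big[h(s,\tau)-e^{-2Fs}h(-s,\tau)\big],\qquad s>0.
\end{equation}
The bracket vanishes at $s=0$ and is non-decreasing. Therefore, every $g_k$ is positive and steep.

\section{Optimal $H$-theorem}\label{sec:H}

In this section, we prove three statements. They hold for every system obeying Eq.~\eqref{eq:bound}, every sequence of measurement times and every pair of initial conditions.

\medskip\noindent\textit{(i) No system forgets more slowly than the latch:}
\begin{equation}\label{eq:main}
\boxed{\;d_n\le\eta_n\,d_0,\qquad H_n\le\eta_n\,H_0.\;}
\end{equation}
For the latch started at $0$ and $L$, the first inequality is an equality for all $n$.

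\medskip\noindent\textit{(ii) The solutions converge in ratio, and $H$ decays as $\eta_n^2$.} Let $R(t)=K_t(\ell|\ell)/K_t(-\ell|\ell)-1$. For $0\le i<n$ and $t>t_n$,
\begin{align}
|P(x,c,t)-\tilde P(x,c,t)|&\le R(t_n-t_i)\,\eta_i\,d_0\,\tilde P(x,c,t),\label{eq:ratio}\\
H(t)\le H_n&\le R(t_n-t_i)\,\eta_i^2\,\min(H_0,2).\label{eq:H2}
\end{align}
Conversely, no bound $H_n\le CH_0$ with $C<\eta_n^2$ holds for the latch.

\medskip\noindent\textit{(iii) The optimal $H$-theorem over one cycle is}
\begin{equation}\label{eq:onecycle}
H_{k+1}\le\chi(\tau_k)\,H_k,\qquad
\chi(\tau)=\int_0^\ell ds\,\frac{[K_\tau(s|\ell)-K_\tau(-s|\ell)]^2}{K_\tau(s|\ell)+K_\tau(-s|\ell)}.
\end{equation}
The constant $\chi(\tau)$ cannot be lowered.

\medskip
The proof has three steps. We treat first the motion between measurements, then the control updates, and finally the passage from $d$ to $H$.

\subsection{During $I_k$}\label{sec:during}

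Let $dX=b_t\,dt+\sqrt2\,dW$, where $b_t$ is any non-anticipating force with $|b_t|\le F$. Put $(Tu)(x)=\mathbb E_x\,u(X_\tau)$. We claim that
\begin{equation}\label{eq:compare}
\av{(Tu)^\#,g}\le\av{u^\#,S_\tau g}
\end{equation}
for every bounded measurable $u$ and every steep $g$. Here we take $u$ smooth and $g=h\pi$, with $h$ smooth and constant near the endpoints. These restrictions are removed in Appendix~\ref{app:limits}.

Let $v$ be the classical solution of
\begin{equation}\label{eq:HJB}
\partial_tv=\partial_x^2v+F|\partial_xv|,\qquad v(x,0)=u(x).
\end{equation}
It exists for all times, with $\partial_tv$ and $\partial_x^2v$ continuous, because the nonlinearity is Lipschitz~\cite{Lunardi}. By It\^o's formula, $v(X_t,\tau-t)$ is a supermartingale, so $Tu\le v(\cdot,\tau)$. It therefore suffices to show that the continuous function
\begin{equation}
E(t)=\int ds\,v^\#(s,t)\,p(s,\tau-t),\qquad p(\cdot,t)=S_tg,
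\end{equation}
is non-increasing on $[0,\tau]$.

Fix $t\in(0,\tau]$, and evaluate $p$ and $j$ at time $\tau-t$. In Appendix~\ref{app:static}, we show that $v^\#(\cdot,t)$ is absolutely continuous, and we build a weight $\varphi(x)\ge0$ with two properties. First,
\begin{equation}\label{eq:weight1}
\int\varphi\,\xi\,d\mu\le\int ds\,\xi^\#p\quad\text{for all bounded }\xi,\text{ with equality for }\xi=v(\cdot,t).
\end{equation}
Second, as a consequence of isoperimetry and of $j\ge0$,
\begin{equation}\label{eq:weight2}
\int\varphi\,\big(\partial_x^2v+F|\partial_xv|\big)\,d\mu\le-\int ds\,j\,\partial_sv^\#.
\end{equation}
From Eq.~\eqref{eq:weight1}, for small $\varepsilon>0$,
\begin{align}
E(t)-E(t-\varepsilon)\le{}&\int\varphi\,[v(\cdot,t)-v(\cdot,t-\varepsilon)]\,d\mu\nonumber\\
&+\int ds\,v^\#(s,t-\varepsilon)\,[p(s,\tau-t)-p(s,\tau-t+\varepsilon)].
\end{align}
Divide by $\varepsilon$ and let $\varepsilon\to0$. The first term tends to the left side of Eq.~\eqref{eq:weight2}. By Eq.~\eqref{eq:j}, the second tends to $-\int v^\#\partial_sj\,ds=\int j\,\partial_sv^\#ds$. Their sum is non-positive. Thus the upper left derivative of $E$ is non-positive everywhere, $E$ is non-increasing, and Eq.~\eqref{eq:compare} follows.

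\subsection{At the control updates}\label{sec:updates}

Equation~\eqref{eq:compare} cannot by itself describe the loss of memory, since $S_\tau$ conserves mass. We therefore introduce the weighted oscillation
\begin{equation}\label{eq:osc}
\osc_gu\equiv\av{u^\#+(-u)^\#,g}=\int\big[u^\#(s)-u^\#(-s)\big]\,dg(s).
\end{equation}
For $g=\delta_\ell$, this is the ordinary oscillation $\osc u=\sup u-\inf u$. For any positive $g$, we have $\osc_gu\le|g|\osc u$.

The controller is reset at $t_k$, so $T_k$ is an operator of the kind considered in Sec.~\ref{sec:during}. Applying Eq.~\eqref{eq:compare} to $u$ and to $-u$, and adding,
\begin{equation}\label{eq:key}
\osc_g(T_ku)\le\osc_{S_{\tau_k}g}u=\osc_{A_{\tau_k}g}u.
\end{equation}
The equality holds because the integrand in Eq.~\eqref{eq:osc} is odd in $s$. The new weight $A_{\tau_k}g$ is again steep, by Eq.~\eqref{eq:fold}. Hence we may iterate:
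\begin{equation}\label{eq:iterate}
\osc(T_0T_1\cdots T_{n-1}u)\le\osc_{g_1}(T_1\cdots T_{n-1}u)\le\cdots\le\osc_{g_n}u\le\eta_n\osc u.
\end{equation}
Now $d_n$ is the supremum, over $0\le u\le1$, of the integral of $T_0\cdots T_{n-1}u$ against the difference of the initial position marginals. This integral is at most $d_0\osc(T_0\cdots T_{n-1}u)$, which proves $d_n\le\eta_nd_0$. Equality for the latch was shown in Sec.~\ref{sec:latch}.

\subsection{Decay of the $H$-functional}\label{sec:Hdecay}

We use a known reduction to two starting points~\cite{CRS,OP}, whose short proof is recalled in Appendix~\ref{app:two}. Any Markov kernel contracts $H$ by at least the factor
\begin{equation}\label{eq:two}
\sup_{a,b}\ \sup_{0<\alpha<1}\ \alpha(1-\alpha)\int\frac{(a-b)^2}{\alpha a+(1-\alpha)b},
\end{equation}
where $a$ and $b$ are the transition densities from any two points. After multiplication by $\alpha(1-\alpha)$, the integrand is at most $(1-\alpha)(a-b)_++\alpha(b-a)_+$. The factor~\eqref{eq:two} is thus at most $\sup\frac12\int|a-b|$. Over $n$ cycles this is at most $\eta_n$, which completes the proof of (i).

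For (ii), apply Eq.~\eqref{eq:compare} to the whole interval $(t_i,t_n)$, with $g=\delta_\ell$ and $u=\pm\one_B$. Since $K_t(s|\ell)$ increases with $s$, the transition density $M$ over this interval satisfies
\begin{equation}\label{eq:density}
\tfrac12K_{t_n-t_i}(-\ell|\ell)\le M(x|x')\le\tfrac12K_{t_n-t_i}(\ell|\ell)
\end{equation}
for every $x'$ and almost every $x$. The positive and negative parts of the difference of the marginals at $t_i$ both have mass $d_i$. Therefore $|P-\tilde P|\le R\,d_i\,\tilde P$ at $t_n$, with $R=R(t_n-t_i)$. The dynamics is linear and preserves positivity, so this inequality persists for the joint distributions. Together with (i), this gives Eq.~\eqref{eq:ratio}. Moreover,
\begin{equation}
H_n\le\int dx\,\frac{(P-\tilde P)^2}{\tilde P}\le2R\,d_i\,d_n\le2R\,\eta_i^2d_0^2.
\end{equation}
Equation~\eqref{eq:H2} follows from $d_0\le1$ and Pinsker's inequality, $2d_0^2\le H_0$.

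For the converse, start the latch from
\begin{equation}\label{eq:epsinit}
\tilde P=\tfrac12(\delta_0+\delta_L),\qquad P=\tilde P+\tfrac{\varepsilon}{2}(\delta_0-\delta_L).
\end{equation}
As $\varepsilon\to0$ we have $H_0\sim\varepsilon^2/2$, whereas $H_n\ge2d_n^2=\eta_n^2\varepsilon^2/2$.

For (iii), let $a,b$ be one-cycle transition densities and put $p=K_\tau(\cdot|\ell)$. Take a set $B$ with $\mu(B)=\nu([s,\ell])$. Equation~\eqref{eq:compare}, with $u=\pm\one_B$, gives $\int_Ba\le\int_s^\ell p$ and $\int_Bb\ge\int_s^\ell\check p$. Hence
\begin{equation}
\int(a-zb)_+\le\int(p-z\check p)_+\qquad\text{for all }z>0.
\end{equation}
A smooth convex function of $r\ge0$ is an affine function plus a mixture of the functions $(r-z)_+$. Applying this to $(r-1)^2/(\alpha r+1-\alpha)$, we see that replacing $(a,b)$ with $(p,\check p)$ can only increase the integral in Eq.~\eqref{eq:two}. Grouping $s$ with $-s$, the resulting expression is
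\begin{equation}
\int_0^\ell ds\,\frac{\alpha(1-\alpha)(p-\check p)^2(p+\check p)}{p\check p+\alpha(1-\alpha)(p-\check p)^2}.
\end{equation}
It is largest at $\alpha=1/2$, where it equals $\chi(\tau)$. Finally, for the latch started from Eq.~\eqref{eq:epsinit}, $H_1\sim\chi(\tau_0)\varepsilon^2/2$. This proves (iii).

\section{The slowest relaxation rate}\label{sec:rate}

\subsection{Long-time regime for regular measurements}\label{sec:Lambda}

Let $\tau_k=\Delta t_m$ for all $k$, and write $A=A_{\Delta t_m}$. If $g$ is a steep probability measure, then $S_tg$ gives $s>0$ at least the weight that $\pi$ does. Therefore,
\begin{equation}\label{eq:tanh}
\tanh(F\ell/2)\le|Ag|<1.
\end{equation}
The map $g\mapsto Ag/|Ag|$ is then weakly continuous on the steep probability measures supported on $[0,\ell]$. By the Schauder--Tychonoff theorem, it has a fixed point $g_*$:
\begin{equation}\label{eq:eigen}
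\int_0^\ell ds'\,\big[K_{\Delta t_m}(s|s')-K_{\Delta t_m}(-s|s')\big]g_*(s')=\Lambda\,g_*(s),\qquad0<s<\ell.
\end{equation}
We claim that
\begin{equation}\label{eq:factor2}
\Lambda^n\le\eta_n\le2\Lambda^n.
\end{equation}
In particular, $\Lambda$ does not depend on the choice of fixed point.

For the lower bound, start the latch from the even distributions given by $g_*$ and $\check g_*$. Then $d_n=\Lambda^n$, and Eq.~\eqref{eq:main} applies. For the upper bound, write $|A^ng|=\av{\phi_n,g}$, where
\begin{equation}\label{eq:phin}
\phi_0=1,\qquad\phi_{n+1}(s)=\mathbb E_s\big[\sgn(Z_{\Delta t_m})\,\phi_n(|Z_{\Delta t_m}|)\big],\qquad0\le s\le\ell.
\end{equation}
Appendix~\ref{app:concave} shows that $\phi_n$ is non-negative and concave. Thus $\phi_n(s)\ge\phi_n(\ell)s/\ell=\eta_ns/\ell$. Since $g_*$ has a non-decreasing density, its mean is at least $\ell/2$. This gives $\Lambda^n=\av{\phi_n,g_*}\ge\eta_n/2$.

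Suppose now that $\Theta_k$ does not depend on $k$, and that $f$ is constant or $\Delta t_m$-periodic in time. By Eqs.~\eqref{eq:main} and~\eqref{eq:factor2}, a power of the one-cycle map is a strict contraction in total variation. It has a unique fixed point, which generates a unique periodic solution $P_{\rm per}(x,c,t)$. Take $\tilde P=P_{\rm per}$. For any initial condition, $1\le m\le n$ and $t>t_n$,
\begin{equation}\label{eq:rates}
\boxed{\begin{gathered}
d(t)\le2\Lambda^n,\qquad|P-P_{\rm per}|\le2R(t_m)\,\Lambda^{n-m}P_{\rm per},\\
H(t)\le8R(t_m)\,\Lambda^{2(n-m)}.
\end{gathered}}
\end{equation}
Here $t_m=m\Delta t_m$, and $R(t)\to e^{FL}-1$ as $t\to\infty$. Every system thus relaxes at least at the rate
\begin{equation}
\lambda_*=-\frac{\ln\Lambda}{\Delta t_m},
\end{equation}
and $H$ decays at least at the rate $2\lambda_*$. Both rates are optimal. Indeed, one of the two latch solutions started from $g_*$ and $\check g_*$ is at a distance of at least $\Lambda^n/2$ from $P_{\rm per}$, and then $H_n\ge\Lambda^{2n}/2$.

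\subsection{Closed-form bounds}\label{sec:closed}

We now allow irregular measurements, with $\tau_k\le\Delta t_m$. Define
\begin{equation}\label{eq:trel}
\tesc=\frac{e^{F\ell}-1-F\ell}{F^2},\qquad\trel=\tesc+\Delta t_m\,e^{F\ell}.
\end{equation}
The time $\tesc$ is the mean time that $Z$ takes to go from $\ell$ to $0$. We show that
\begin{equation}\label{eq:closed}
\boxed{\;\eta_n\le\frac32\prod_{k<n}\Big(1-\frac{\tau_k}{\trel}\Big)\le\frac32\,e^{-t_n/\trel}.\;}
\end{equation}

Let $\psi$ be the odd function with $\psi'(s)=(e^{F(\ell-|s|)}-1)/F$. It satisfies $\psi(\ell)=\tesc$, $\psi'(\pm\ell)=0$ and
\begin{equation}
\psi''+F\psi'=-1+2e^{F(\ell-|s|)}\one_{s<0}.
\end{equation}
Take $g$ steep and supported on $[0,\ell]$, and let $Q(t)$ be the mass of $S_tg$ in $s<0$. By Eq.~\eqref{eq:j}, $\dot Q=j(0,t)\ge0$. Also, $2Q(\tau)=|g|-|A_\tau g|$. Since $\psi$ is odd, $\av{\psi,S_\tau g}=\av{\psi,A_\tau g}$, and Dynkin's formula yields
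\begin{equation}\label{eq:Dynkin}
0\le\av{\psi,A_\tau g}-\av{\psi,g}+\tau|g|\le\tau e^{F\ell}\big(|g|-|A_\tau g|\big).
\end{equation}
Therefore, $Y_k=\av{\psi,g_k}+\Delta t_me^{F\ell}\eta_k$ obeys $Y_{k+1}\le Y_k-\tau_k\eta_k$, with $Y_0=\trel$.

Next, we compare $Y_k$ with $\eta_k$. For $0\le r\le\ell$, the power series of the exponential gives
\begin{equation}
\tesc-\psi(\ell-r)=\frac{e^{Fr}-1-Fr}{F^2}\le\tesc\,\frac{r^2}{\ell^2}.
\end{equation}
The uniform average of $\psi$ on $[0,\ell]$ is thus at least $2\tesc/3$. Steepness can only increase this average, so
\begin{equation}\label{eq:twothirds}
\tfrac23\tesc|g|\le\av{\psi,g}\le\tesc|g|.
\end{equation}
Hence $\frac23\trel\eta_k\le Y_k\le\trel\eta_k$. It follows that $Y_{k+1}\le(1-\tau_k/\trel)Y_k$, which proves Eq.~\eqref{eq:closed}.

For regular measurements, $\trel$ has the right size for all values of the parameters:
\begin{equation}\label{eq:twosided}
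\frac27\,\trel\le\max\Big\{\frac23\tesc,\ \frac{1+e^{F\ell}}{2}\Delta t_m\Big\}\le\frac{\Delta t_m}{1-\Lambda}\le\trel.
\end{equation}
The upper bound comes from Eqs.~\eqref{eq:factor2} and~\eqref{eq:closed}. The first entry of the maximum comes from Eq.~\eqref{eq:twothirds} and the left inequality in Eq.~\eqref{eq:Dynkin}, with $g=g_*$. The second entry comes from Eq.~\eqref{eq:tanh}.

\subsection{Relevant limits}

\subsubsection{Infrequent measurements}

As $\Delta t_m\to\infty$, $K_{\Delta t_m}(\cdot|\ell)\to\pi$ uniformly. Since $\tanh(F\ell/2)\le\Lambda\le\eta_1$, we obtain
\begin{equation}
\Lambda\to\tanh\frac{FL}{4},\qquad\chi(\Delta t_m)\to1-\frac{\arctan\sinh(FL/2)}{\sinh(FL/2)}.
\end{equation}
Both limits are positive. A finite fraction of the memory survives each cycle, although the particle equilibrates within it.

\subsubsection{Frequent measurements and open-loop control}

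Let $\lol$ be the lowest eigenvalue of the problem
\begin{equation}
\vartheta''+F\vartheta'=-\lol\vartheta\ \text{ on }(0,\ell),\qquad\vartheta(0)=\vartheta'(\ell)=0,\qquad\vartheta'(0)=1.
\end{equation}
The function $e^{Fs}\vartheta'$ decreases from $1$ to $0$. Hence $0<\vartheta'\le1$ on $[0,\ell)$, and $\int_0^\ell e^{Fs}\vartheta\,ds=1/\lol$. By steepness, $\av{\vartheta,g_*}\ge F/[\lol(e^{F\ell}-1)]$.

The odd extension of $\vartheta$ obeys $\vartheta''+F\vartheta'=-\lol\vartheta+2F\vartheta'\one_{s<0}$. Therefore,
\begin{equation}
\big(\Lambda-e^{-\lol\Delta t_m}\big)\av{\vartheta,g_*}=2F\int_0^{\Delta t_m}dt\,e^{-\lol(\Delta t_m-t)}\av{\vartheta'\one_{s<0},S_tg_*}.
\end{equation}
The right side is positive. It is at most $2F\Delta t_mQ(\Delta t_m)=F\Delta t_m(1-\Lambda)$. We conclude that
\begin{equation}\label{eq:small}
\frac{1-e^{-\lol\Delta t_m}}{1+\lol\Delta t_m(e^{F\ell}-1)}\le1-\Lambda<1-e^{-\lol\Delta t_m}.
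\end{equation}
Thus $\lambda_*<\lol$ for every $\Delta t_m>0$, and $\lambda_*=\lol-O(\Delta t_m)$ as $\Delta t_m\to0^+$.

The rate $\lol$ has a simple meaning. Under open-loop control, we may condition on the whole sequence of controller values. The position is then Markovian at all times, and we may insert fictitious updates as densely as we wish. Equations~\eqref{eq:main}, \eqref{eq:factor2} and~\eqref{eq:small} show that the distance between position marginals is at most $2e^{-\lol t}d_0$. This recovers the rate given by reflection coupling~\cite{ChenWang,Eberle}. It is attained by the static double well $-F\,\big|\ell-|x|\big|$, for which $\vartheta(\ell-|x|)$ is an eigenfunction. Consequently, for every $\Delta t_m$, the latch is strictly slower than any open-loop protocol with the same force bound.

\section{Feedback flashing ratchet}\label{sec:ratchet}

The ratchet of Ref.~\cite{RP24} has $f=-cF\sgn(x)-F_{\rm ext}$, with $c=0,1$. Its protocol depends on a measurement uncertainty $\Delta x$. Equation~\eqref{eq:bound} holds with $f_0=-F_{\rm ext}$, so all our bounds apply uniformly in $\Delta x$ and in the load $F_{\rm ext}$. In particular, the periodic state exists and is unique. The mean velocity $\av v=\av f$ satisfies
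\begin{equation}
\big|\av v(t)-\av v_{\rm per}(t)\big|\le2F\,d(t)\le3F\,e^{-t_n/\trel},\qquad t>t_n.
\end{equation}
For the parameters of that work, $L=1$, $F=5$ and $\Delta t_m=0.1$, Eq.~\eqref{eq:trel} gives $\trel\approx1.57$. This is a guarantee for the whole class, and a particular ratchet may relax much faster.

The periodic state itself is also constrained. The bound~\eqref{eq:density} holds for any final time. Letting the length of the interval tend to infinity, we get
\begin{equation}
\frac{Fe^{-FL}}{2(1-e^{-FL})}\le\sum_cP_{\rm per}(x,c,t)\le\frac{F}{2(1-e^{-FL})}.
\end{equation}
These are the extreme values of the Boltzmann distribution for $F|x|$. Both are attained by leaving the potential on, with no load.

\section{Trapped particles in any dimension}\label{sec:trap}

The ring enters Sec.~\ref{sec:during} only through its isoperimetric inequality. Let now $x\in\mathbb R^N$, which may comprise the coordinates of many particles, and
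\begin{equation}\label{eq:trapdyn}
dX=\big[-\nabla U(X)+f(X,c_k,t)\big]dt+\sqrt2\,dW,\qquad t\in I_k.
\end{equation}
We assume that $U$ is smooth, with Hessian at least $\kappa>0$, and that $|f|\le F$ in the Euclidean norm. Measurements are regular, and the system is time-periodic as in Sec.~\ref{sec:Lambda}.

The previous notation carries over with $\ell=\infty$. Now $\mu\propto e^{-U}$, and $\nu$ is the centred Gaussian of variance $1/\kappa$. The auxiliary process is $dZ=(F-\kappa Z)dt+\sqrt2\,dW$, with equilibrium $\pi\propto e^{Fs}\nu$ and Green function
\begin{equation}\label{eq:Mehler}
K_t(s|s')=\sqrt{\frac{\kappa}{2\pi(1-e^{-2\kappa t})}}\exp\left\{-\frac{\kappa\,[s-s'e^{-\kappa t}-(1-e^{-\kappa t})F/\kappa]^2}{2(1-e^{-2\kappa t})}\right\}.
\end{equation}
Steep measures are $h\pi$, with $h\ge0$ bounded and non-decreasing. Equations~\eqref{eq:j} and~\eqref{eq:fold} are unchanged. Appendices~\ref{app:static} and~\ref{app:limits} show that Eq.~\eqref{eq:compare}, and thus Eq.~\eqref{eq:key}, remain valid.

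On an unbounded domain, the initial conditions must be restricted. We say that a position distribution $P$ is \emph{$a$-tempered} if $\int u\,dP\le a\av{u^\#,\pi}$ for all bounded $u\ge0$. Every $P\le a\mu$ is $a$-tempered, because $\av{u^\#,\nu}\le\av{u^\#,\pi}$. The property is preserved by the dynamics, by Eq.~\eqref{eq:compare} with $g=\pi$. Let $\pi_+=\pi\one_{s>0}$. We claim that, for any two $a$-tempered initial conditions and any $N$,
\begin{equation}\label{eq:trapmain}
\boxed{\;d_n\le a\,|A^n\pi_+|\sim a\,C\,\Lambda_\kappa^n\quad(n\to\infty).\;}
\end{equation}
Here $C>0$, and $\Lambda_\kappa<1$ is the leading eigenvalue of Eq.~\eqref{eq:eigen} with the kernel~\eqref{eq:Mehler}. Both depend only on $\kappa$, $F$ and $\Delta t_m$.

To prove the inequality, let $u_0=u^\#(0)$ be a median of $u$. Then
\begin{equation}
\int u\,d(P-\tilde P)\le\int(u-u_0)_+\,dP+\int(u_0-u)_+\,d\tilde P\le a\osc_{\pi_+}u.
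\end{equation}
We apply this to $T_0\cdots T_{n-1}u$ and iterate Eq.~\eqref{eq:key} from the steep weight $\pi_+$.

For the asymptotics, consider $A$ on $L^2((0,\infty),ds/\pi(s))$. Its kernel is strictly positive, because the Gaussian~\eqref{eq:Mehler} has positive mean for $s'>0$. It is bounded by the Mehler kernel~\eqref{eq:Mehler}, and thus is Hilbert--Schmidt. By Jentzsch's theorem~\cite{Schaefer}, the spectral radius of such an operator is a simple, strictly dominant eigenvalue, with positive right and left eigenfunctions. Mass is a continuous functional on this space, so $|A^n\pi_+|\sim C\Lambda_\kappa^n$. Finally, $\Lambda_\kappa<1$ because $A$ strictly decreases mass.

The bound is attained, for every $n$ and $N$, by the harmonic latch
\begin{equation}
U=\tfrac12\kappa|x|^2,\qquad f=cF\,e_1,\qquad c_k=\sgn x_1(t_k).
\end{equation}
Give $x_1$ the distribution $\pi_+/|\pi_+|$ or its mirror image, with the other coordinates independently at equilibrium. The density relative to $\mu$ is monotonic in $x_1$. By the Hardy--Littlewood rearrangement inequality, both distributions are $a$-tempered with $a=1/|\pi_+|$. The argument of Sec.~\ref{sec:latch} gives $d_n=a|A^n\pi_+|$. For $N=1$, this system is the harmonic engine of Ref.~\cite{RP25}.

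Equation~\eqref{eq:trapmain} also yields the periodic state. The distributions at successive measurement times, starting from $\mu$, are $1$-tempered and their consecutive distances are summable. They converge to a $1$-tempered stationary distribution, which attracts every tempered one at the rate in Eq.~\eqref{eq:trapmain}. Any initial condition has a density after one cycle, and can then be approximated in total variation by tempered ones. The periodic state is therefore unique and globally attracting.

\section{Summary and conclusions}\label{sec:concl}

We have turned the qualitative $H$-theorem of Ref.~\cite{RP24} into an optimal one. On a ring, among all feedback-controlled systems with a given force bound and given measurement times, the two-state latch retains the most memory of its initial condition. This holds in total variation after every number of cycles. Additional controller states, more complex potentials and measurement errors cannot make the relaxation slower.

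For regular measurements, the slowest rate $\lambda_*$ is fixed by the leading eigenvalue of an explicit one-dimensional kernel, and the optimal decay rate of $H$ is $2\lambda_*$. The one-cycle constant for $H$ is known exactly. The time $\Delta t_m/(1-\Lambda)$ is given in closed form to within a factor $7/2$. In convex traps, the optimal rate in total variation does not depend on the dimension.

Some questions remain open. Over two or more cycles, we have determined the best constant in $H_n\le CH_0$ only to within the factor implied by Eq.~\eqref{eq:H2}. Our proof also requires overdamped motion and a controller that is reset at each measurement. Inertia~\cite{RBP26} and time delay provide additional variables in which information can be stored, and their slowest relaxation is not addressed here.

\appendix

\section{The isoperimetric estimate}\label{app:static}

We prove Eqs.~\eqref{eq:weight1} and~\eqref{eq:weight2} in a form that covers both geometries. Let $\Omega$ be the ring, with $U=0$, or a closed ball in $\mathbb R^N$. Let $\mu\propto e^{-U}$ be normalised on $\Omega$, and put $\mathcal L=\nabla^2-\nabla U\cdot\nabla$. Denote the density of $\nu$ by $\omega$.

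We use the following isoperimetric inequality: a set with $\mu(B)=\nu([s,\ell])$, $|s|<\ell$, has $\mu$-weighted perimeter at least $\omega(s)$. On the ring, $B$ has at least two boundary points, each of weight $1/(2L)$, and $\omega=1/L$. On the ball, this is the Gaussian isoperimetric inequality~\cite{BakryLedoux,Caffarelli}. It holds for every probability density $e^{-\mathcal U}$ such that $\mathcal U-\kappa|x|^2/2$ is convex, with the value $+\infty$ allowed.

Let $v\in C^2(\Omega)$, with zero normal derivative on the boundary, if there is one. Define
\begin{equation}
G(z)=-\int_{v>z}\mathcal Lv\,d\mu,\qquad B(s)=\int_{v>v^\#(s)}|\nabla v|\,d\mu.
\end{equation}
On any level set of $v$, both $\nabla v$ and $\mathcal Lv$ vanish almost everywhere. In particular, $G$ is continuous. Integrating by parts against the truncation of $v$ between two levels,
\begin{equation}\label{eq:Gint}
\int_{z_1}^{z_2}G(z)\,dz=\int_{z_1<v<z_2}|\nabla v|^2\,d\mu.
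\end{equation}
Hence $G\ge0$.

Take $s_1<s_2$ and $z_i=v^\#(s_i)$. The set $\{z_1<v<z_2\}$ has measure at most $\nu([s_1,s_2])$, and the integral of $|\nabla v|$ over it is $B(s_1)-B(s_2)$. For $z_1<z<z_2$, $\mu(v>z)$ lies between $\nu([s_2,\ell])$ and $\nu([s_1,\ell])$. The coarea formula and isoperimetry therefore give
\begin{equation}\label{eq:coarea}
(z_2-z_1)\min_{[s_1,s_2]}\omega\le B(s_1)-B(s_2)\le\nu([s_1,s_2])\max|\nabla v|.
\end{equation}
Thus $B$ and $v^\#$ are locally Lipschitz. Being bounded and monotonic, they are absolutely continuous. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:Gint} give
\begin{equation}\label{eq:CS}
[B(s_1)-B(s_2)]^2\le\nu([s_1,s_2])\int_{z_1}^{z_2}G(z)\,dz.
\end{equation}
Put $b=-B'$ and $y=(v^\#)'$. Letting $s_2\to s_1$, we find $\omega y\le b$ and $b^2\le\omega y\,G(v^\#)$ almost everywhere. Combining them, and using $G\ge0$ where $b=0$,
\begin{equation}\label{eq:chain}
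G(v^\#(s))\ge b(s)\ge\omega(s)\,y(s)\ge0.
\end{equation}

We now build the weight. Write $p=w\omega$. Since $\pi\propto e^{Fs}\omega$,
\begin{equation}
\omega\,(w'-Fw)=j\ge0,\qquad w'\ge0.
\end{equation}
Let $\zeta_s$ equal $1$ where $v>v^\#(s)$ and $0$ where $v<v^\#(s)$. On the remaining level set, give it a constant value in $[0,1]$ such that $\int\zeta_s\,d\mu=\nu([s,\ell])$. For bounded $\xi$, we have $\int\zeta_s\xi\,d\mu\le\int_s^\ell\xi^\#d\nu$, with equality for $\xi=v$. Therefore,
\begin{equation}
\varphi=w(-\ell)+\int ds\,w'(s)\,\zeta_s
\end{equation}
satisfies Eq.~\eqref{eq:weight1}. Its integral is $\int p\,ds<\infty$, and in the trap $w(-\infty)=0$.

Finally, $\int\mathcal Lv\,d\mu=0$ and $B(s)=\int_s^\ell b$. Fubini's theorem and Eq.~\eqref{eq:chain} yield
\begin{align}
\int\varphi\,(\mathcal Lv+F|\nabla v|)\,d\mu&=\int ds\,\big[-w'G(v^\#)+Fwb\big]\nonumber\\
&\le-\int ds\,(w'-Fw)\,b\le-\int ds\,j\,y.
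\end{align}
This is Eq.~\eqref{eq:weight2}. The last step is the one that needs steepness.

\section{Approximation arguments}\label{app:limits}

\emph{Ring.} For smooth $u$, Sec.~\ref{sec:during} proves $\av{v^\#(\cdot,\tau),g}\le\av{u^\#,S_\tau g}$ for regular steep $g$. Both rearrangements are continuous on $[-\ell,\ell]$, and $S_\tau$ is weakly continuous. Every steep measure is a weak limit of regular ones, so the inequality holds for all steep $g$. Since $Tu\le v(\cdot,\tau)$, we obtain Eq.~\eqref{eq:compare} for smooth $u$.

For bounded measurable $u$, take uniformly bounded smooth $u_i\to u$ almost everywhere. The transition probabilities have densities, so $Tu_i\to Tu$ at every point. Convergence in distribution implies that the rearrangements converge almost everywhere. At the endpoint, $\sup Tu\le\liminf_i\sup Tu_i$. As $S_\tau g$ has a density, Eq.~\eqref{eq:compare} passes to the limit.

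\emph{Trap.} Take first $u\ge0$ smooth and compactly supported, and $h$ smooth with $h'$ compactly supported. Let $\Omega$ be a ball whose interior contains the support of $u$. Solve $\partial_tv=\mathcal Lv+F|\nabla v|$ in $\Omega$, with Neumann conditions and $v(\cdot,0)=u$. The classical solution exists~\cite{Lunardi} and is non-negative. It\^o's formula, stopped at the exit time from $\Omega$, gives
\begin{equation}
(T_\Omega u)(x)\equiv\mathbb E_x\big[u(X_\tau);\ X\text{ stays in }\Omega\big]\le v(x,\tau).
\end{equation}
The argument of Sec.~\ref{sec:during} applies unchanged. The boundary terms vanish because $v^\#$ is bounded and $j$ has Gaussian decay. We obtain Eq.~\eqref{eq:compare} for $T_\Omega u$, with rearrangements relative to $\mu$ conditioned on $\Omega$.

The process~\eqref{eq:trapdyn} does not explode, since $U$ is strongly convex and $f$ is bounded. Hence $T_\Omega u\uparrow Tu$ as $\Omega\uparrow\mathbb R^N$. The rearrangements converge boundedly and almost everywhere, which gives Eq.~\eqref{eq:compare}. A general bounded steep $h$ follows by approximation in $L^1(\pi)$. Adding a constant to $u$ changes both sides equally. A general bounded $u$ may thus be taken non-negative and approximated as on the ring.

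\section{Reduction to two starting points}\label{app:two}

Let $q$ denote the factor~\eqref{eq:two} for a kernel $M$. For a signed measure $\rho=\xi\sigma$ and a positive measure $\sigma$, put $J(\rho,\sigma)=\int\xi^2d\sigma$. Taylor's formula gives
\begin{equation}
H(P\|\tilde P)=\int_0^1d\theta\,(1-\theta)\,J\big(P-\tilde P,\ \theta P+(1-\theta)\tilde P\big).
\end{equation}
It therefore suffices to prove $J(M\rho,M\sigma)\le qJ(\rho,\sigma)$ when $\int\xi\,d\sigma=0$ and $\rho\ne0$.

If $\sigma=\alpha\delta_x+(1-\alpha)\delta_{x'}$, then $\rho$ is a multiple of $\delta_x-\delta_{x'}$. The ratio of the two values of $J$ is exactly the expression maximised in Eq.~\eqref{eq:two}.

In general, for each pair with $\xi(x)>0>\xi(x')$, choose $\alpha$ so that $\alpha\xi(x)+(1-\alpha)\xi(x')=0$. Integrate the corresponding two-point measures against
\begin{equation}
\frac{[\xi(x)-\xi(x')]\,d\sigma(x)\,d\sigma(x')}{\int\xi_+\,d\sigma}.
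\end{equation}
This reproduces $\sigma$ on $\{\xi\ne0\}$, and $J(\rho,\sigma)$ is additive over this decomposition. On the other hand, $J(M\rho,M\sigma)$ is subadditive, because $J$ is jointly convex and homogeneous. The part of $\sigma$ on $\{\xi=0\}$ can only decrease it. The general case thus follows from the two-point case.

\section{Concavity of $\phi_n$}\label{app:concave}

We show by induction that $\phi_n$ in Eq.~\eqref{eq:phin} is non-negative, non-decreasing and concave on $[0,\ell]$. Suppose that this holds for $\phi_n$. The derivative of its odd extension is then an even, unimodal, positive measure on $(-\ell,\ell)$, possibly with an atom at the origin. By truncation and mollification, we may assume that it is a smooth, even, unimodal function $z_0$ with compact support in $(-\ell,\ell)$.

Let $y(s,t)$ be the average of the odd extension at $Z_t$, starting from $s$. It solves $\partial_ty=y''+Fy'$ with Neumann conditions. Hence $z=y'$ solves the same equation with Dirichlet conditions:
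\begin{equation}
z(s,t)=\mathbb E\big[z_0(s+Ft+\sqrt2W_t);\ \text{the path stays in }(-\ell,\ell)\big].
\end{equation}
Check the constraint only at finitely many times, and refine the grid. In this way, $z$ is a limit of compositions of three operations: Gaussian convolution, the shift $z(s)\to z(s+\varepsilon)$ with $\varepsilon>0$, and multiplication by $\one_{(-\ell,\ell)}$.

Each of them preserves the property
\begin{equation}\label{eq:star}
z\ge0,\qquad z(s')\ge z(s)\quad\text{whenever }|s'|\le s.
\end{equation}
For the last two operations this is immediate. For a centred Gaussian $\gamma$, write $s'=2a-s$ with $0\le a\le s$. Then
\begin{equation}
(\gamma*z)(s')-(\gamma*z)(s)=\int_a^\infty dr\,\big[\gamma(s-r)-\gamma(s+r-2a)\big]\big[z(2a-r)-z(r)\big],
\end{equation}
and both brackets are non-negative.

Since $z_0$ satisfies Eq.~\eqref{eq:star}, $z(\cdot,t)$ is non-negative and non-increasing on $[0,\ell)$. Thus $\phi_{n+1}=y(\cdot,\Delta t_m)$ is non-decreasing and concave on $[0,\ell]$. Finally, $Z$ started at $0$ stochastically dominates the reflected process with no drift, which is symmetric. The odd extension of $\phi_n$ is non-decreasing, so $\phi_{n+1}(0)\ge0$. This closes the induction.

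\end{document}
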